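\documentclass[twocolumn,prl]{revtex4-2}

\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}

\title{A commutative logic of composite systems is quantum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Johansen introduced a logical conjunction of ordered yes-no questions and argued that its commutativity leads to Hilbert space. For a single system this can fail. We prove it for logics in which systems can be combined, and in which a question about one part can be made conditional on another part. The questions need not be repeatable. One pair of repeatable questions with an order effect forces every question about every system to be a Hilbert space effect, and the conjunction to be the Jordan product. Repeatable questions are then projections and obey the L\"uders rule. If all questions are repeatable, no order effect is needed. We assume no spectral theorem, no bound on the dimension, and no completeness of the sets of states or questions. Conversely, every family of quantum states and effects belongs to such a logic.
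\end{abstract}

\maketitle

When Schr\"odinger named ``the characteristic trait of quantum mechanics, the one that enforces its entire departure from classical lines of thought'', he was speaking about two systems \cite{schrodinger}. Quantum logic has mostly been concerned with one. We shall see that a simple logical law becomes far stronger when it must also hold for several systems together.

The law is the commutativity of a conjunction introduced by Johansen \cite{johansen}. It says that the probability for two successive questions to receive different answers is the same in both orders. In cognitive science it is called the quantum question equality \cite{wang}. Johansen conjectured that a commutative logic has a representation in an associative algebra. He adopted the L\"uders rule \cite{luders} as an ansatz, and went on to Jordan algebras \cite{jnw} and Hilbert space. The conjecture itself was left unproved.

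The closest theorem is that of Alfsen and Shultz \cite{alfsen}. They derived a Jordan algebra from the same law under the hypothesis of spectral duality. Their questions are repeatable, do not disturb a state in which the answer is certain, and are numerous enough to give every observable a spectral resolution. Niestegge \cite{niestegge} replaced the law by the absence of third-order interference \cite{sorkin}. He assumed unique conditional probabilities, a decomposition property of states, a functional calculus and positivity of squares. Both theorems admit the exceptional Jordan algebra, which has no Hilbert space representation. So do the finite-dimensional reconstructions in Refs.~\cite{bmu,wetering}.

Composition is known to be restrictive once an algebraic structure is given. It excludes the exceptional algebra among Euclidean Jordan algebras \cite{hanche,bgw}, and it supports strong positivity of decoherence functionals \cite{boes,dowker}. More recently, Cabello obtained the commuting-operator correlations from a principle of plenitude for ideal correlations \cite{cabello}. Streltsov showed that a finite-dimensional theory contains a quantum subtheory if it obeys information causality and reproduces one particular quantum experiment \cite{streltsov}.

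Here we derive the associative product, the inner product and the L\"uders rule from commutativity on composite systems. We allow unsharp questions, which may give a different answer when repeated. No particular quantum system or correlation is assumed to exist.

\section*{The logic of questions about several systems}

A system $X$ has states $\omega$ and yes-no questions $B$. The complement $\bar B$ is the same procedure with the answers interchanged. The trivial question $1$ is always answered ``yes'', and $0=\bar 1$. The probability of ``yes'' is $\omega(B)$, and this answer leaves the system in a state $\omega_B$.

We regard $B$ as a function on states, and write $\omega(f)$ for the value of any such function. The operation $U_B$ is defined by $\omega(U_Bf)=\omega(B)\,\omega_B(f)$, with the value zero if $\omega(B)=0$. Let $E(X)$ be the closed real span, in the supremum norm, of the sequential probabilities $U_{B_1}\cdots U_{B_k}1$. It is ordered pointwise. An operator on $E(X)$ is \emph{positive} if it preserves non-negativity. We put
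\begin{align}
H_B&=I-U_B-U_{\bar B},\\
T_B&=U_B+\tfrac12H_B=\tfrac12(I+U_B-U_{\bar B}).
\end{align}
Then $T_B1=B$ and $\|T_B\|\le1$. The sequential conjunction, the logical conjunction and the exclusive disjunction of Ref.~\cite{johansen} are
\begin{align}
\begin{split}
B\sqcap B'&=U_BB',\qquad B\wedge B'=T_BB',\\
B\oplus B'&=U_B\bar B'+U_{\bar B}B'=B+B'-2B\wedge B'.
\end{split}
\end{align}
A question is \emph{repeatable} if $B\oplus B=0$, or equivalently $B\wedge B=B$.

By a \emph{commutative logic} we mean a collection of systems with four properties.

(i) \emph{States are given by their probabilities.} A finite linear combination of states that vanishes on all questions vanishes on $E(X)$. This is automatic if states can be mixed and states with the same probabilities for all questions are identical.

(ii) \emph{Systems can be combined.} Finitely many systems, including any number of copies, form a system, regardless of order and grouping. A question about a part is a question about the whole. For sequences of such questions, each state of the whole behaves as some state of the part. Operations on disjoint parts commute. States of disjoint parts have a product $\sigma\otimes\omega$, also independent of order and grouping, in which the probabilities of local sequences multiply.

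(iii) \emph{Conditional questions can be asked.} If $P$ concerns one part and $B,B'$ a disjoint part, there is a question with the probabilities of ``if $P$ then $B$, else $B'$'', that is $U_PB+U_{\bar P}B'$. It is repeatable if $P$, $B$ and $B'$ are.

(iv) \emph{The conjunction is commutative.} For any two questions about a system, $B\wedge B'=B'\wedge B$.

Properties (i) and (ii) are usual in operational theories \cite{barrett}. They let us identify $E(X)$ with a subspace of $E(XY)$. Property (iii) prescribes only the probabilities of the conditional question. Its procedure need not reveal the answer to $P$. For $B'=0$ we denote it by $P\times B$, so that
\begin{equation}
P\times B=U_PB=U_BP,\quad P\times B+\bar P\times B=B.
\end{equation}

We can now state the result. The Jordan product is written $a\circ b=\frac12(ab+ba)$.

\emph{Theorem. Suppose that a commutative logic contains two repeatable questions $A,C$ with an order effect, $A\sqcap C\ne C\sqcap A$. Then every system has a complex Hilbert space, an operator $0\le\hat B\le 1$ for each question and a unit vector $\xi_\omega$ for each state, such that for arbitrary questions}
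\begin{multline}
\omega\big(B_1\wedge(B_2\wedge(\cdots\wedge B_k))\big)\\
=\big\langle\xi_\omega,\hat B_1\circ(\hat B_2\circ(\cdots\circ\hat B_k))\,\xi_\omega\big\rangle .
\label{eq:main}
\end{multline}
\emph{These conjunctions and the corresponding operators obey the same linear relations. A question is repeatable exactly when its operator is a projection. For repeatable $P_1,\dots,P_k$ and arbitrary $B$,}
\begin{multline}
\omega(U_{P_1}\cdots U_{P_k}B)\\
=\big\langle\xi_\omega,\hat P_1\cdots\hat P_k\hat B\hat P_k\cdots\hat P_1\xi_\omega\big\rangle .
\label{eq:luders}
\end{multline}
\emph{Questions $B,B'$ about disjoint parts have commuting operators, and $B\times B'$ is represented by $\hat B\hat B'$. If all questions of the logic are repeatable, the order effect need not be assumed.}

The proof occupies the next four sections.

\section*{Logical joint probabilities of impossible answers}

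Suppose that $\sum_ic_iB_i=0$. By (iv), $\sum_ic_iT_{B_i}B'=T_{B'}\sum_ic_iB_i=0$ for every question $B'$. The functional $\sum_ic_i\,\omega T_{B_i}$ is a finite combination of states, so (i) gives $\sum_ic_iT_{B_i}=0$. Thus $T_B$ is linear in $B$. In particular $T_0=0$ and $T_1=I$.

A logical joint probability can be negative. It is therefore not obvious that it vanishes when one of the answers is impossible. We now show that composition enforces this:
\begin{equation}
\omega(F)=0\quad\Rightarrow\quad\omega T_F=0 .
\label{eq:null}
\end{equation}
Equivalently, $\omega U_{\bar F}=\omega$. A question whose answer is certain causes no disturbance.

Let $\omega(F)=0$ and $q=\omega(B\wedge F)$. Take $N$ copies in the state $\Omega=\omega^{\otimes N}$. Let
\[
F^{(i)}=\bar F_1\times\cdots\times\bar F_{i-1}\times F_i
\]
ask whether copy $i$ is the first for which $F$ holds. By repeated use of (iii), $F^S=\sum_{i\in S}F^{(i)}$ is a question for every set $S$ of copies. For $x\in\{0,1\}^N$, let $B_x$ ask whether the answers to $B_1,\dots,B_N$ form the string $x$. Put $m(i,x)=\Omega(B_x\wedge F^{(i)})$. Since $\Omega(F^S)=0$, commutativity gives
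\begin{align*}
\sum_{i\in S}m(i,x)&=\Omega(F^S\wedge B_x)\\
&=\tfrac12\Omega\big(B_x-U_{\overline{F^S}}B_x\big)\le\tfrac12\Omega(B_x).
\end{align*}
For each $x$ we choose $S=\{i:m(i,x)>0\}$. Summing over $x$, we find that the positive entries of $m$ add up to at most $\frac12$. On the other hand, $T_{B_i}$ acts on copy $i$ alone, so
\[
\sum_{x:\,x_i=1}m(i,x)=\Omega(T_{B_i}F^{(i)})=\omega(\bar F)^{i-1}q=q .
\]
Hence $Nq\le\frac12$ for all $N$, and $q\le0$. Replacing $B$ by $\bar B$ changes the sign of $q$. So $q=0$ for all $B$, and (i) gives Eq.~(\ref{eq:null}).

If $P$ is repeatable and $F\le P$ is a question, Eq.~(\ref{eq:null}) implies
\begin{equation}
U_{\bar P}T_F=0 .
\label{eq:below}
\end{equation}
Take $F=P$ and use $U_{\bar P}U_P=0$. This gives $U_{\bar P}^2=U_{\bar P}$, and similarly for $P$. Therefore $U_P$, $H_P$ and $U_{\bar P}$ are complementary idempotents. On their ranges $T_P$ equals $1$, $\frac12$ and $0$, so that
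\begin{equation}
U_P=2T_P^2-T_P,\qquad H_P=4T_P(I-T_P).
\label{eq:peirce}
\end{equation}

Next let $P_1,P_2,P_3$ be repeatable, with $P_1+P_2+P_3=1$, and write $T_i=T_{P_i}$. Since $P_1$, $P_2$ and $P_1+P_2=\bar P_3$ are idempotent under $\wedge$, we have $P_1\wedge P_2=0$. Linearity gives $T_1+T_2+T_3=I$, or
\begin{equation}
I=\sum_{i=1}^3\left(U_{\bar P_i}-U_{P_i}\right).
\label{eq:sorkin}
\end{equation}
This is the absence of third-order interference. Its connection with (iv) was observed by Niestegge \cite{niestegge}.

The operators $T_i$ commute. To see this, first let $\omega(P_1)=0$, so that $\omega T_1=0$. In
\[
2\omega T_2=\omega+\omega U_{P_2}-\omega U_{\bar P_2},
\]
the first two terms vanish on $P_1$. So does the third, because $P_2\wedge P_1=0$. Each term is a multiple of a state, and Eq.~(\ref{eq:null}) gives $\omega T_2T_1=0$. Hence $\omega[T_1,T_2]=0$. The three commutators agree up to sign, so this holds whenever some $P_i$ has probability zero. By Eq.~(\ref{eq:sorkin}), every state is a linear combination of such states.

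In particular, for repeatable $P$ and repeatable questions $B,B'$ about a disjoint part,
\begin{equation}
[T_{P\times B},T_{\bar P\times B'}]=0 .
\label{eq:commute}
\end{equation}
Here the third alternative is ``if $P$ then $\bar B$, else $\bar B'$''. We shall later extend Eq.~(\ref{eq:commute}) to arbitrary $B$ and $B'$.

\section*{Left and right multiplication}

In this section $P$ is always repeatable. For the moment $B$ and $B'$ are repeatable too, but we use this only through Eq.~(\ref{eq:commute}). The construction will therefore apply to all questions once that equation has been extended. It is modelled on the Peirce specializations of Jordan theory \cite{mccrimmon}, although no Jordan identity is available to us.

Let $A,C$ be the pair in the theorem. Their order effect and (iv) imply $H_AC\ne H_CA$. Interchanging the names if necessary, we find a state $\sigma$ with
\begin{equation}
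\eta=\sigma(H_AC)\ne0 .
\end{equation}
We attach a copy $Z$ of this system to an arbitrary system $X$, and work in the space $M=H_AE(ZX)$. For $f\in E(X)$ and $m\in M$ we put
\begin{equation}
\tilde f=H_AU_Cf,\qquad\langle m\rangle_\omega=(\sigma\otimes\omega)(m)/\eta .
\end{equation}
By (ii), $\langle\tilde f\rangle_\omega=\omega(f)$, and the map $f\mapsto\tilde f$ commutes with all operations on $X$. We write $v=\tilde1=H_AC$.

For questions about $X$ we define
\begin{equation}
L_B=2T_{A\times B},\qquad R_B=2T_{\bar A\times B}.
\end{equation}
By Eq.~(\ref{eq:commute}) with one question trivial, these operators commute with $T_A$, and hence with $H_A$. We restrict them to $M$, where $T_A=\frac12$. They are linear in $B$, with $L_1=R_1=I$, and on $M$
\begin{equation}
[L_B,R_{B'}]=0,\qquad T_B=\tfrac12(L_B+R_B).
\label{eq:LR}
\end{equation}

Since $A\times P$ is repeatable, $L_P(L_P-I)(L_P-2I)=0$. The same relation for $L_{\bar P}=I-L_P$ reads $L_P(L_P-I)(L_P+I)=0$. Subtraction shows that $L_P$ is idempotent. The same holds for $R_P$. With Eqs.~(\ref{eq:peirce}) and (\ref{eq:LR}) we get
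\begin{equation}
L_P^2=L_P,\quad R_P^2=R_P,\quad U_P=L_PR_P .
\label{eq:proj}
\end{equation}

If $P$ and $B$ concern disjoint parts of $X$, then
\begin{equation}
L_{P\times B}=L_PL_B=L_BL_P,
\label{eq:product}
\end{equation}
and likewise for $R$. Indeed, Eq.~(\ref{eq:commute}) for the repeatable question $A\times P$ shows that $L_{P\times B}$ commutes with $L_P$. On $M$, Eq.~(\ref{eq:peirce}) gives
\[
U_{\overline{A\times P}}=(I-\tfrac12L_P)(I-L_P)=L_{\bar P}.
\]
So $L_{\bar P}L_{P\times B}=0$ by Eq.~(\ref{eq:below}). Both statements also hold with $P$ and $\bar P$ interchanged. Multiplying $L_B=L_{P\times B}+L_{\bar P\times B}$ by $L_P$ on either side gives Eq.~(\ref{eq:product}).

The two multiplications agree on $v$. Using (iv) twice,
\begin{align*}
L_Bv&=2H_AT_{A\times B}C=2H_AT_CU_BA\\
&=2U_BH_AT_AC=U_Bv=\tilde B,
\end{align*}
and the same calculation with $\bar A$ gives $R_Bv=\tilde B$.

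Now treat the questions as non-commuting symbols. For a real polynomial $w$, let $w^*$ be obtained by reversing every word. Define $L_w$ and $R_w$ by substitution, and put $\Gamma_w=L_wR_w$. Since every $L$ commutes with every $R$, we have $\Gamma_{uw}=\Gamma_u\Gamma_w$. Induction on word length gives $R_wv=L_{w^*}v$. Hence
\begin{equation}
T_BL_wv=L_{B\circ w}v,\qquad\Gamma_uL_wv=L_{uwu^*}v .
\label{eq:action}
\end{equation}
In terms of the functional $\phi_\omega(w)=\langle L_wv\rangle_\omega$, we obtain
\begin{align}
\omega(T_{B_1}\cdots T_{B_k}1)&=\phi_\omega\big(B_1\circ(B_2\circ(\cdots\circ B_k))\big),
\label{eq:algjordan}\\
\omega(U_{P_1}\cdots U_{P_k}B)&=\phi_\omega(P_1\cdots P_kBP_k\cdots P_1).
\label{eq:algluders}
\end{align}
This is the associative representation conjectured in Ref.~\cite{johansen}. When calculating with polynomials we may use linear relations between questions, $P^2=P$, and $P\times B=PB=BP$, since both $L$ and $R$ respect them.

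We shall also need an answer that can change. Take as $X$ two further copies of $Z$, in the state $\omega=\sigma\otimes\sigma$. Let $P$ ask whether $A_1$ and $A_2$ agree, so that $p=2P-1=(2A_1-1)(2A_2-1)$. Each Boolean function $Q$ of $C_1,C_2$ is a repeatable question. Put
\[
Q'=\tfrac12(Q-pQp)=PQ\bar P+\bar PQP .
\]
By Eq.~(\ref{eq:algluders}),
\begin{equation}
\phi_\omega(Q'^2)=\omega(U_PU_Q\bar P)+\omega(U_{\bar P}U_QP).
\label{eq:change}
\end{equation}
Suppose that this vanished for every $Q$. The symmetric bilinear form $\phi_\omega(Q_1'\circ Q_2')$ would then have zero diagonal on the four Boolean atoms and on their pairwise sums, and so would vanish identically. But $C_i'=C_i-A_iC_iA_i-\bar A_iC_i\bar A_i$. Expanding $C_1'\circ C_2'=C_1'C_2'$ into nine terms of the form (\ref{eq:algluders}) gives $\phi_\omega(C_1'\circ C_2')=\eta^2\ne0$.

Thus one of the probabilities in Eq.~(\ref{eq:change}) is positive for some $Q$. Conditioning on its first answer, we obtain a system $W$, a state $\tau$ and repeatable questions $D,G$ with
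\begin{equation}
\tau(\bar G)=0,\qquad\gamma=\tau(U_D\bar G)>0 .
\label{eq:gamma}
\end{equation}
By Eq.~(\ref{eq:null}), also $\tau(U_GU_D\bar G)=\gamma$.

Copies of $W$ allow us to add polynomials, much as one forms linear combinations of unitaries in quantum computation \cite{childs}. Call $K$ \emph{admissible} if
\begin{equation}
\langle\Gamma_K\tilde f\rangle_\omega\ge0\quad\text{for all $\omega$ and all $f\ge0$}.
\end{equation}
Here $K$ may be a polynomial in questions and in their exponentials, which are defined because $L_B$ and $R_B$ are bounded. Products of repeatable questions are admissible by Eq.~(\ref{eq:proj}).

Attach $n$ copies of $W$ to $X$. Let $D_x$ ask whether the answers to $D_1,\dots,D_n$ form the string $x$, and let $|x|$ count the answers ``no''. Since $G\bar D\bar G=-GD\bar G$, any expressions $K_x$ in the questions of $X$ satisfy
\begin{equation}
G_1\cdots G_n\Big(\sum_xD_xK_x\Big)\bar G_1\cdots\bar G_n=kK,
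\label{eq:sum}
\end{equation}
where
\[
k=\prod_iG_iD_i\bar G_i,\qquad K=\sum_x(-1)^{|x|}K_x .
\]
Now $\Gamma_k=\prod_iU_{G_i}U_{D_i}U_{\bar G_i}$ acts only on the copies of $W$, whereas $\Gamma_K\tilde f$ lies in $E(ZX)$. Therefore
\[
\langle\Gamma_{kK}\tilde f\rangle_{\tau^{\otimes n}\otimes\omega}=\gamma^n\langle\Gamma_K\tilde f\rangle_\omega .
\]
So \emph{$K$ is admissible whenever the left-hand side of Eq.~(\ref{eq:sum}) is}.

\section*{Weak values and unrepeatable questions}

An unrepeatable question can cause a disturbance that is not determined by $T_B$. We make it negligible by conditioning the question on a rare answer. The disturbance is then of second order, while interference is of first order, as in weak value amplification \cite{aav}.

We first need a way to make an answer rare. In Eq.~(\ref{eq:sum}) take $n=2$, and let the middle factor be the repeatable question $D_1\times D_2+\bar D_1\times\bar D_2\times P$. It follows that $1+P$ is admissible. By Eqs.~(\ref{eq:LR}) and (\ref{eq:proj}), the operator
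\[
I+2T_P+U_P=4U_P+2H_P+U_{\bar P}
\]
is therefore positive, for every repeatable $P$ on every system. Taking powers with $P=\bar A$, we see that
\begin{equation}
J_\epsilon=\epsilon^2U_A+\epsilon H_A+U_{\bar A}
\end{equation}
is positive on $E(ZX)$ for $\epsilon=1,\frac12,\frac14,\dots$.

Let $B$ be an \emph{arbitrary} question about $X$, and let $f\in E(X)$ satisfy $0\le f\le1$. Put $F=A\times B$ and $g=U_Cf$. Then
\[
2T_Fg=g+U_Fg-U_{\bar F}g\le g+A .
\]
We apply $J_\epsilon$ and evaluate in $\Omega=\sigma\otimes\omega$. On the right, $\Omega(J_\epsilon g)=\sigma(J_\epsilon C)\,\omega(f)\le\omega(f)$ and $\Omega(J_\epsilon A)\le\epsilon^2$. On the left, $U_{\bar A}T_F=0$ by Eq.~(\ref{eq:below}), and $|\Omega(U_AT_Fg)|\le1$. Hence
\begin{equation}
2\epsilon\,\Omega(H_AT_{A\times B}\,g)\le\omega(f)+3\epsilon^2 .
\end{equation}
The same inequality holds with $\bar A$ in place of $A$, and $H_{\bar A}=H_A$. In their sum the two composite questions combine into the local question $B$, for which $\Omega(H_AT_Bg)=\eta\,\omega(T_Bf)$. Using $\bar C$ in place of $C$ reverses the sign of $\eta$. We conclude that, pointwise,
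\begin{equation}
\epsilon|\eta|\,|T_Bf|\le f+3\epsilon^2 .
\end{equation}
For $0<|s|\le|\eta|$ choose $\epsilon$ with $|s|\le\epsilon|\eta|<2|s|$. With $c=12/\eta^2$, we obtain
\begin{equation}
(I+sT_B)f\ge-cs^2\|f\|\quad\text{for all }f\ge0 .
\label{eq:almost}
\end{equation}

It follows that \emph{$e^{tT_B}$ is positive for every real $t$}. In other words, $T_B$ is an order derivation \cite{connes,evans}. For the proof, let $f\ge0$, take $s=t/n$ with $n$ large, and put $f_j=(I+sT_B)^jf$ for $j\le n$. Let $m_j=\max(0,-\inf f_j)$. We have $\|f_j\|\le e^{|t|}\|f\|$. Applying Eq.~(\ref{eq:almost}) to $f_j+m_j$ gives
\[
m_{j+1}\le(1+|s|)m_j+2cs^2e^{|t|}\|f\|.
\]
Since $m_0=0$, we get $m_n\le2ct^2e^{2|t|}\|f\|/n$. The limit $e^{tT_B}f$ of $f_n$ is therefore non-negative.

We can now prove Eq.~(\ref{eq:commute}) for repeatable $P$ and arbitrary $B,B'$. Put
\[
F=P\times B,\quad F'=\bar P\times B',\quad\Delta=[T_F,T_{F'}].
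\]
Attach a copy of $W$, and put
\[
F_1=D\times F,\quad F_2=D\times F',\quad\Delta'=[T_{F_1},T_{F_2}].
\]
The repeatable questions $P_1=D\times P$, $P_2=D\times\bar P$ and $P_3=\bar D$ add up to $1$. Moreover $F_1\le P_1$ and $F_2\le P_2$.

First let $\Omega$ be any state with $\Omega(P_1)=0$, so that $\Omega T_{F_1}=0$. We have
\[
T_{F_2}P_1=T_{P_1}U_{B'}P_2=U_{B'}(P_1\wedge P_2)=0,
\]
and hence $e^{tT_{F_2}}P_1=P_1$. For any question $Q$, the function
\[
h(t,s)=\Omega\big(e^{tT_{F_2}}e^{sT_Q}F_1\big)
\]
is non-negative, and $h(t,0)\le\Omega(P_1)=0$. Thus $\partial_sh(t,0)=0$ for all $t$. Differentiating at $t=0$ and using (iv), we find
\[
\Omega(T_{F_2}T_{F_1}Q)=\Omega(T_{F_2}T_QF_1)=0 .
\]
By (i), $\Omega\Delta'=0$. The same holds if $\Omega(P_2)=0$.

Every operation in Eq.~(\ref{eq:sorkin}) except $U_{\bar P_3}=U_D$ leaves $P_1$ or $P_2$ with probability zero. So $\Delta'=U_D\Delta'$. Eq.~(\ref{eq:below}) gives $U_DT_{\bar D\times F}=0$, whence $U_DT_{F_1}=T_FU_D$. Similarly $U_DT_{F_2}=T_{F'}U_D$. Consequently
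\begin{equation}
\Delta'=U_D\Delta .
\label{eq:delta}
\end{equation}

Finally take $\Omega=\tau\otimes\omega$ and $g=U_{\bar G}f$, where $f\ge0$ belongs to the original system. Then $g\ge0$ and $\Omega(g)=0$. For $t=\pm s$,
\begin{align*}
0&\le\Omega\big(e^{sT_{F_1}}e^{tT_{F_2}}e^{-sT_{F_1}}e^{-tT_{F_2}}g\big)\\
&=st\,\Omega(\Delta'g)+O(|s|^3).
\end{align*}
Both signs occur, so $\Omega(\Delta'g)=0$. By Eqs.~(\ref{eq:gamma}) and (\ref{eq:delta}), this says that $\gamma\,\omega(\Delta f)=0$. The non-negative $f$ span the space, and thus $\Delta=0$.

Eq.~(\ref{eq:commute}) therefore holds for all $B$ and $B'$, and so do the results of the previous section.

\section*{Commutative logic, positivity and Hilbert space}

We now show that every polynomial is admissible. By Eq.~(\ref{eq:LR}), $\Gamma_{e^{tB}}=e^{2tT_B}$. Hence any product of repeatable questions and exponentials of questions is admissible.

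Choose arbitrary questions $B_{x,j}$ about $X$. By (iii), $S_j=\sum_xD_x\times B_{x,j}$ is a question, and $e^{tS_j}=\sum_xD_xe^{tB_{x,j}}$ by Eq.~(\ref{eq:product}). For any set $\mathcal I$ of strings, $\sum_{x\in\mathcal I}D_x$ is a repeatable question. We may therefore use
\[
\Big(\sum_{x\in\mathcal I}D_x\Big)e^{tS_1}\cdots e^{tS_r}
\]
as the middle factor in Eq.~(\ref{eq:sum}). This shows that
\[
\sum_{x\in\mathcal I}(-1)^{|x|}e^{tB_{x,1}}\cdots e^{tB_{x,r}}
\]
is admissible. For $n$ large enough, every integer combination of products of exponentials has this form. Shorter products are padded with the question $0$. Admissibility is preserved by real multiples, and by limits in which $L_K$ and $R_K$ converge in norm. Since $(e^{tB}-1)/t\to B$, every real polynomial $K$ is admissible.

Taking $f=B$ and using Eq.~(\ref{eq:action}), we arrive at
\begin{equation}
\phi_\omega(KBK^*)\ge0
\label{eq:positive}
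\end{equation}
for all polynomials $K$ and all questions $B$, including $B=1$.

The Gelfand--Naimark--Segal construction now applies. On real polynomials put
\[
(u,w)=\tfrac12\phi_\omega(u^*w+w^*u).
\]
This form is positive semidefinite, and left multiplication by $B$ is symmetric. Eq.~(\ref{eq:positive}) for $B$ and $\bar B$ gives $0\le(u,Bu)\le(u,u)$. The Cauchy--Schwarz inequality for the form $(\cdot,B\,\cdot)$ then gives $(Bu,Bu)\le(u,u)$. We divide out the null vectors, complete and complexify. This yields operators $0\le\hat B\le1$ and a unit vector $\xi_\omega$, the class of $1$, with
\[
\langle\xi_\omega,\hat w\,\xi_\omega\rangle=\phi_\omega(w)\quad\text{whenever }w=w^*.
\]
We take the direct sum over all states. Eqs.~(\ref{eq:algjordan}) and (\ref{eq:algluders}) become Eqs.~(\ref{eq:main}) and (\ref{eq:luders}).

Suppose that a linear combination of nested conjunctions vanishes. The corresponding polynomial $w=w^*$ then has $L_wv=0$. By Eq.~(\ref{eq:action}), $\phi_\omega(uwu^*)=0$ for all $u$ and $\omega$, so $\hat w=0$. The converse follows from Eq.~(\ref{eq:main}). In particular $B\wedge B=B$ exactly when $\hat B^2=\hat B$.

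For questions about disjoint parts, $T_BT_{B'}B=T_{B'}T_BB$. For the operators this reads $[\hat B,[\hat B,\hat B']]=0$. Then
\[
e^{it\hat B}\hat B'e^{-it\hat B}=\hat B'+it[\hat B,\hat B']
\]
is bounded in $t$, so the commutator vanishes. Also $H_BB'=0$, and hence $B\times B'=B\wedge B'$ is represented by $\hat B\hat B'$.

It remains to treat a logic in which all questions are repeatable and no order effect occurs. Then $H_BB'=B'-U_{B'}(B+\bar B)=0$, and $H_B=0$ by (i). Thus $0\le U_{B'}\le I$, so $U_BU_{B'}U_{\bar B}=U_{\bar B}U_{B'}U_B=0$. It follows that all operations commute. We put $L_B=R_B=U_B$, $\tilde f=f$ and $\langle f\rangle_\omega=\omega(f)$. Eqs.~(\ref{eq:action})--(\ref{eq:algluders}) still hold. Any $L_K$ is a combination $\sum_xK(x)U_x$ of orthogonal positive idempotents, one for each string of answers to the questions in $K$. So $\Gamma_K=\sum_xK(x)^2U_x$ is positive, Eq.~(\ref{eq:positive}) holds, and the construction goes through as before. This completes the proof of the theorem.

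\section*{Discussion}

The theorem has a converse. Take unital $C^*$-algebras as systems, combined by the maximal tensor product, with all their states. Let every element $0\le B\le1$ be a question, asked by the operation
\begin{equation}
U_Bf=BfB+\sqrt{B\bar B}\,f\sqrt{B\bar B}.
\label{eq:instrument}
\end{equation}
Then $U_B1=B$ and $T_Bf=B\circ f$. The repeatable questions are the projections, and (i)--(iv) hold. Thus every family of quantum states and effects occurs in a commutative logic with an order effect. Ref.~\cite{johansen} expected generalized measurements to have non-commutative connectives. Eq.~(\ref{eq:instrument}) shows that this depends on how they are performed. A related realization of the anticommutator by quantum operations was given in Ref.~\cite{buscemi}.

Call a finite family of questions with sum $1$ a measurement. The theorem and its converse show that the Bell correlations $\omega(B\times B')$ of the logics covered by the theorem are exactly the commuting-operator quantum correlations.

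Commutativity for one system is not enough. Let the states be the points $(x,z)$ of the square $[-1,1]^2$. Let $B$ have probability $(1+x)/2$ and leave the state $(\pm1,0)$, according to the answer. Let $B'$ have probability $(1+z)/2$ and leave $(0,\pm1)$. These questions are repeatable and have an order effect, and $B\oplus B'=B'\oplus B=\frac12$. But $B\wedge B'=(1+x+z)/4$ reaches $-\frac14$, whereas projections satisfy
\[
\hat B\circ\hat B'=\tfrac12\big(\hat B+\hat B'-\tfrac12\big)^2-\tfrac18\ge-\tfrac18 .
\]
We can combine such systems by admitting all no-signalling states \cite{pr,barrett}. If the composite questions are parities of local answers, then $U_B-U_{\bar B}$ factorizes over the parts, and (i), (ii) and (iv) hold. If they are conditional questions asked step by step, then (i)--(iii) hold. So neither (iii) nor (iv) can be omitted.

For an unrepeatable question the theorem represents $U_B-U_{\bar B}$, which is all that enters the conjunction. It does not determine $U_B+U_{\bar B}$. Nor does it say that every operator is a question. Classical probability and real quantum theory satisfy (i)--(iv), and they appear as parts of the complex theory. We leave open whether the order effect can be dispensed with when unrepeatable questions are present.

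\end{document}
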